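# Extreme entries of sample covariance and correlation matrices up to exponential dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heiny, Mikosch and Yslas proved Poisson convergence of the extreme off-diagonal entries of sample covariance and correlation matrices in ranges that never exceed $\log p=o(n^{1/3})$. For general sub-Gaussian entries we prove Poisson convergence whenever $\log p=o(n)$ and, under a nonlattice condition, for a range of exponential dimensions $\log p\sim\beta n$. For stretched-exponential tails we find the exact critical dimension, including its constant. For polynomial moments we find the optimal logarithmic factor.

## 1. Introduction and results

Let $X,Y,X_{it}$ be iid with law $\mu$, mean $0$ and variance $1$. Let $p=p_n\to\infty$ and

$$S_{ij}=\sum_{t=1}^nX_{it}X_{jt},\qquad R_{ij}=\frac{S_{ij}}{\sqrt{S_{ii}S_{jj}}},\qquad 1\le i,j\le p,$$

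with $0/0=0$. Put $L=\log p$, $N=\binom p2$, and

$$d=\sqrt{2\log N}-\frac{\log\log N+\log4\pi}{2\sqrt{2\log N}},\qquad z_n=\frac d{\sqrt n}.$$

Then $d^2\sim4L$ and $Ne^{-d^2/2}\sim d\sqrt{2\pi}$.

Write $\Pi_\lambda$ for the Poisson process with intensity $\lambda e^{-x}dx$. Point processes live on $(-\infty,\infty]$, so their convergence includes joint convergence of the largest points. We call $X$ *sub-Gaussian* if $Ee^{\tau X^2}<\infty$ for some $\tau>0$. This is equivalent to $Ee^{h|XY|}<\infty$ for some $h>0$.

### 1.1 Previous results

Jiang [7] proved the first Gumbel limit for the largest entry, for $p\asymp n$. His moment assumptions were weakened in several papers, including [8, 9]. The strongest results I know for this model in higher dimension are the following.

* **Point processes.** Heiny, Mikosch and Yslas [6] proved $\sum_{i<j}\delta_{d(S_{ij}/\sqrt n-d)}\Rightarrow\Pi_1$, and the analogue for $R$, in three cases:
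  1. $E|X|^s<\infty$ and $p=O(n^{(s-2)/4})$;
  2. condition (b) below holds and, in addition, $L=o(n^{1/3})$;
  3. $X$ is sub-Gaussian and $L=o(n^{1/3})$.

  Heiny and Kleemann [5] later gave a general criterion based on a second-moment anti-clustering condition.
* **The maximum, general laws.** Suppose $Ee^{\tau|X|^\alpha}<\infty$ and $L=o(n^{\alpha/(4-\alpha)})$. Shao and Zhou [11] proved a law of large numbers for the coherence $\max_{i<j}|R_{ij}|$ when $\alpha\le2$, and showed that the exponent is optimal. They obtained a limit law for $\alpha\le4/3$, hence only within $L=o(n^{1/2})$. They left open the limit law for $4/3<\alpha\le2$, and even the first-order limit when $L\asymp n$ (their Remark 2.1).
* **The maximum, spherical laws.** Cai and Jiang [3] treated the coherence for all growth rates of $p$ when the rows are spherically distributed. For iid entries this means Gaussian data.

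### 1.2 The centering

We treat two cases in parallel:

$$\text{(S)}\quad T_{ij}=S_{ij}/n,\quad k_r(x,y)=xy-r;$$

$$\text{(R)}\quad T_{ij}=R_{ij},\quad k_r(x,y)=xy-\tfrac r2(x^2+y^2).$$

Let $F(\theta,r)=Ee^{\theta k_r(X,Y)}$ and consider the equations

$$\partial_\theta F(\theta,r)=0,\qquad F(\theta,r)=e^{-z^2/2}.\tag{1}$$

If $X$ has all moments $\mu_j=EX^j$, read $F$ as a formal power series. Up to terms of degree at least five,

$$\log F=-\theta r+\frac{\theta^2}2+\frac{\mu_3^2\theta^3}6+\frac{(\mu_4^2-3)\theta^4}{24}+1_{\rm(R)}(\mu_4-1)\Big(\frac{\theta^2r^2}4-\frac{\theta^3r}2\Big).$$

The first equation in (1) gives $\theta=r+O(r^2)$. The second then reads $z^2=r^2(1+O(r))$. So (1) has a unique formal solution of the form

$$\theta=\vartheta(z)=z+\cdots,\qquad r=\phi(z)=z+a_2z^2+a_3z^3+\cdots,$$

and

$$a_2=\frac{\mu_3^2}6,\qquad a_3=\frac{\mu_4^2-3}{24}-\frac{\mu_3^4}{18}-1_{\rm(R)}\frac{\mu_4-1}4 .$$

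For sub-Gaussian $X$, both series converge near $0$ by the analytic implicit function theorem.

### 1.3 New results

For $0<\alpha<2$ put

$$\ell_n=n^{\alpha/(4-\alpha)},\qquad c_\alpha=\frac{(4-\alpha)^2}4\,(4-2\alpha)^{-(4-2\alpha)/(4-\alpha)}.$$

**Theorem 1 (subexponential dimension).** *Assume one of the following.*

* **(a)** *$E|X|^s<\infty$ for some $s>2$, and $p=O\big(n^{(s-2)/4}(\log n)^{s/4}\big)$.*
* **(b)** *$Ee^{g(|XY|)}<\infty$ and $L=o(g_n^2)$. Here $g$ is increasing and differentiable, $g(x)/\log x\to\infty$, $g'(x)\le\kappa g(x)/x$ for large $x$ and some $\kappa<1$, and $g_n\ge1$ solves $g_n^2=g(g_n\sqrt n)$.*
* **(c)** *$Ee^{\tau|X|^\alpha}<\infty$ for some $\tau>0$ and $0<\alpha<2$, and $\limsup L/\ell_n<c_\alpha\tau^{4/(4-\alpha)}$.*
* **(d)** *$X$ is sub-Gaussian and $L=o(n)$.*

*Then, in both cases (S) and (R), the processes*

$$\sum_{i<j}\delta_{nz_n(T_{ij}-\phi(z_n))}\qquad\text{and}\qquad\sum_{i<j}\delta_{-nz_n(T_{ij}-\phi(-z_n))}$$

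*converge jointly to two independent copies of $\Pi_1$.*

*In (a), $\phi(z)$ means $z$. In (b) and (c), it means the series truncated at any fixed degree $K$ with $nz_n^{K+2}\to0$; such a $K$ exists. In (d), it means the sum of the series.*

When $L=o(n^{1/3})$ one may take $\phi(z)=z$. So Theorem 1 contains the covariance and correlation theorems of [6] and extends each of their three cases.

It also shows exactly when their centering is correct. In (b)–(d), suppose $j\ge2$ is the first index with $a_j\ne0$. Their centering gives the limit $\Pi_1$ if and only if $nz_n^{j+1}\to0$, that is, $L=o(n^{(j-1)/(j+1)})$.

Theorem 1 further gives, uniformly in $t$,

$$P\Big(\max_{i<j}|T_{ij}|\le t\Big)=\exp\Big(-e^{-nz_n(t-\phi(z_n))}-e^{-nz_n(t+\phi(-z_n))}\Big)+o(1).$$

This includes the range $4/3<\alpha\le2$ left open in [11].

A random variable $\xi$ is *nonlattice* if $|Ee^{it\xi}|<1$ for all $t\neq0$.

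**Theorem 2 (exponential dimension).** *Let $X$ be sub-Gaussian, let $L/n\to\beta\in(0,\infty)$, and fix a sign $\pm$.*

* *In case (S), let $\Lambda(\theta)=\log Ee^{\theta XY}$ and $\beta_\pm=\frac12\sup(\theta\Lambda'(\theta)-\Lambda(\theta))$. The supremum is over $\theta$ of the chosen sign in the interior of $\{\Lambda<\infty\}$. Assume $\beta<\beta_\pm$. Let $\theta_n$ be the solution of that sign of $\theta\Lambda'(\theta)-\Lambda(\theta)=z_n^2/2$, and let $r_n=\Lambda'(\theta_n)$.*
* *In case (R), assume $\beta<\beta_0$, where $\beta_0>0$ is a constant depending only on $\mu$. Let $\theta_n=\vartheta(\pm z_n)$ and $r_n=\phi(\pm z_n)$.*

*Let $(\theta,r)=\lim(\theta_n,r_n)$, and assume that $k_r(X,Y)$ is nonlattice. Let $\nu$ be the probability measure proportional to $e^{\theta k_r}\mu^{\otimes2}$, and let $\sigma^2=\nu(k_r^2)$. Put $m=1$, $v=0$ in case (S), and $m=\nu(x^2)$, $v=\nu((x^2-y^2)^2)$ in case (R). Then*

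$$\sum_{i<j}\delta_{nm\theta_n(T_{ij}-r_n)}\Rightarrow\Pi_\lambda,\qquad\lambda=\frac{2\sqrt\beta}{|\theta|\sigma}\Big(1-\frac{\theta rv}{4m}\Big)^{-1/2}.$$

*If the hypotheses hold for both signs, the convergence is joint and the limits are independent.*

The nonlattice condition holds whenever $\mu$ is not purely atomic. In case (S) it is necessary, because otherwise the points lie on a lattice whose span does not tend to zero.

We have $\beta_\pm=\infty$ for Gaussian $X$, and for every atomless $X$ with $Ee^{\tau X^2}<\infty$ for all $\tau$. For these laws the covariance result covers **every** exponential growth rate.

**Corollary.** *If $X$ is sub-Gaussian, $X^2$ is not constant, and $L/n\to\beta\in(0,\beta_0)$, then, with $\phi$ from case (R),*

$$\max_{i<j}|R_{ij}|\to\max\{\phi(2\sqrt\beta),-\phi(-2\sqrt\beta)\}\quad\text{in probability.}$$

The formulas for $a_2$ and $a_3$ show that this limit depends on $\mu$, as Shao and Zhou predicted.

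**Theorem 3 (sharpness).** *Theorem 1 implies $\max_{i<j}T_{ij}/z_n\to1$ in probability. Even this consequence fails, for both (S) and (R), in each of the following situations.*

1. *$p\sim\omega_nn^{(s-2)/4}(\log n)^{s/4}$, where $s>2$, $\omega_n\to\infty$ and $\omega_n=n^{o(1)}$, for a suitable $X$ with $E|X|^s<\infty$.*
2. *$\tau_*:=\sup\{\tau:Ee^{\tau|X|^\alpha}<\infty\}\in(0,\infty)$, and $L/\ell_n\to c$ with $c_\alpha\tau_*^{4/(4-\alpha)}<c<\infty$.*
3. *$X$ is not sub-Gaussian, for a suitable $p$ with $L=o(n)$.*

*Moreover, if $X$ is bounded and $L/n\to\beta>\beta_+$, the number of pairs attaining $\max_{i<j}S_{ij}$ tends to infinity in probability. So for bounded $X$ the bound $\beta_+$ is sharp.*

I do not determine the best $\beta_0$ or the behaviour exactly at the critical constants. As in [6], the data are not centered by their sample means; our coherence is the statistic $\tilde L_n$ of [11].

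### 1.4 Method

The usual anti-clustering condition, used in [5, 11], is $p^3P(A_{12}\cap A_{13})\to0$ for the exceedance events $A_{ij}$. It can be false under the hypotheses of Theorem 2 (see Section 5). We replace it by a moment condition of order $1+\varepsilon$. In exponential dimension that condition follows from strict superadditivity of relative entropy.

Several ingredients come from earlier work. Truncating before applying the Chen–Stein method was used for a Gaussian field in [4]. The kernel $k_r$ for correlations appears in [11]. Exponential tilting combined with a local limit theorem is the method of Cramér and of Bahadur and Rao [2]. The balance between a large summand and a Gaussian deviation goes back to A. V. Nagaev [10]. The truncation scale $\sqrt{n\log n}$ in (a) occurs in the conditions of [8, 9] for the maximum.

Throughout, inequalities are asserted for large $n$.

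## 2. A Poisson criterion

Let $\mathbf x_i=(X_{it})_{t\le n}$ denote the $i$th row.

**Lemma 4.** *Let $A_{ij}=\{(\mathbf x_i,\mathbf x_j)\in\mathcal A_n\}$ with $\mathcal A_n$ symmetric, and let $f(\mathbf x_1)=P(A_{12}\mid\mathbf x_1)$. Suppose that $NP(A_{12})\to b<\infty$ and that $p^{2+\varepsilon}Ef^{1+\varepsilon}\to0$ for some $\varepsilon\in(0,1]$. Then $P(\text{no }A_{ij}\text{ occurs})\to e^{-b}$.*

*Proof.* Let $A'_{ij}=A_{ij}\cap\{pf(\mathbf x_i)\le1,\ pf(\mathbf x_j)\le1\}$. Then

$$p^2P(A_{12}\setminus A'_{12})\le2p^2E[f;pf>1]\le2p^{2+\varepsilon}Ef^{1+\varepsilon}\to0,$$

$$p^3P(A'_{12}\cap A'_{13})\le p^3E[f^2;pf\le1]\le p^{2+\varepsilon}Ef^{1+\varepsilon}\to0.$$

Each $A'_{ij}$ is independent of the family of events indexed by pairs disjoint from $\{i,j\}$. The Chen–Stein bound [1, Theorem 1] therefore gives

$$\big|P(\text{no }A'_{ij}\text{ occurs})-e^{-NP(A'_{12})}\big|\le p^3P(A'_{12})^2+p^3P(A'_{12}\cap A'_{13})\to0.\qquad\square$$

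## 3. A general convergence result

Suppose that $z_n$ converges to a finite limit. Let $\theta_n\to\theta$ and $r_n\to r$ satisfy

$$\theta_nr_n>0,\qquad |r_n|\asymp z_n,\qquad z_n/|\theta_n|\to\rho\in(0,\infty).$$

Let $E_n\subset\mathbb R^2$ be Borel sets invariant under exchange of the coordinates. Write $k_n=k_{r_n}$ and

$$Z_n=E[e^{\theta_nk_n(X,Y)};(X,Y)\in E_n],\qquad w_n=Z_n^{-1}e^{\theta_nk_n}1_{E_n},$$

$$\nu_n=w_n\,\mu^{\otimes2},\qquad h_n(x)=Ew_n(x,Y).$$

We use the following hypotheses.

* **(H1)** $Z_n^n\sim e^{-d^2/2}$ and $\sqrt n\,\nu_n(k_n)\to0$.
* **(H2)** $\nu_n\Rightarrow\nu$, $\sigma^2:=\nu(k_r^2)>0$, and $\nu_n(|k_n|^{2+\delta})=O(1)$ for some $\delta>0$. Either $\theta=0$, or $k_r$ is nonlattice under $\nu$.
* **(H3)** $(Eh_n(X)^{1+\varepsilon})^n\le p^{\gamma\varepsilon}$ for some $\varepsilon\in(0,1]$ and $\gamma<1$.
* **(H4)** In case (R) only: $\nu_n(x^6)=O(1)$, $\nu(x^2)\in(\frac12,2)$, $\theta_nr_n\le z_n/4$, and
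$$\nu_n\big(e^{t(x^2-y^2)}\big)\le e^{t^2/(2z_n)}\quad\text{for }|t|\le z_n.$$

Define $m$ and $v$ from $\nu$ as in Theorem 2, and put $\zeta_{ij}=nm\theta_n(T_{ij}-r_n)$. Let $G_{ij}$ be the event that $(X_{it},X_{jt})\in E_n$ for all $t$ and, in case (R), that also $S_{ii},S_{jj}\in[n/2,2n]$.

* **(H5)** $p^2P(\zeta_{12}>a,\ G_{12}^c)\to0$ for every real $a$.

**Proposition 5.** *Under (H1)–(H5),*

$$\sum_{i<j}\delta_{\zeta_{ij}}\Rightarrow\Pi_\lambda,\qquad\lambda=\frac\rho\sigma\Big(1-\frac{\theta rv}{4m}\Big)^{-1/2}.$$

*Two such processes with opposite signs of $\theta_n$ converge jointly to independent limits.*

The constant $\lambda$ is finite, since letting $t\to0$ in (H4) gives $\theta rv\le1/4$.

*Proof.* Let $\tilde P$ be the law under which the pairs $(X_{1t},X_{2t})$ are iid with law $\nu_n$. Put $\Delta=0$ in case (S) and $\Delta(x,y)=x^2-y^2$ in case (R). Define

$$U=U_{12}=\theta_n\sum_tk_n(X_{1t},X_{2t}),\qquad D=\sum_t\Delta(X_{1t},X_{2t}),\qquad b_n=|\theta_n|\sqrt n.$$

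Note that $b_n\to\infty$. Write $G=G_{12}$ and $\zeta=\zeta_{12}$. For every event $A\subset G$ determined by the first two rows,

$$P(A)=Z_n^n\,\tilde E[e^{-U};A].\tag{2}$$

**Step 1: a local limit theorem.** We claim the following.

(i) If $U'$ is the part of the sum $U$ over a fixed set of at least $n/3$ indices, then $\sup_u\tilde P(U'\in[u,u+1])\le C/b_n$.

(ii) For each $B>0$, the measures $\sigma\sqrt{2\pi}\,b_n\tilde P\big((U,D/\sqrt n)\in\cdot\,,\ |U|\le B\big)$ converge weakly to $\mathrm{Leb}|_{[-B,B]}\otimes\mathcal N(0,v)$.

We use the classical Fourier argument. Let $\psi_n(t,s)=\nu_n(e^{itk_n+is\Delta})$. By symmetry, $\nu_n(\Delta)=\nu_n(k_n\Delta)=0$. For fixed $B$ and $s$,

$$|\psi_n(\theta_nt,s/\sqrt n)|\le\exp(-c\theta_n^2t^2+C/n),\qquad|t|\le B.\tag{3}$$

When $|\theta_nt|$ is below a small constant, (3) follows from Taylor's formula and the uniform moment bounds. Larger values occur only if $\theta\ne0$. There (3) follows from the nonlattice condition and the locally uniform convergence of $\psi_n$.

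The function $\chi(u)=(\sin^2u+\sin^2\pi u)/u^2$ is continuous, strictly positive and integrable. Its Fourier transform $\hat\chi(t)=\int\chi(u)e^{-itu}du$ has compact support. By Fourier inversion, (3), the Lyapunov central limit theorem and dominated convergence,

$$\begin{aligned}b_n\tilde E\big[\chi(U)e^{is'U+isD/\sqrt n}\big]&=\frac1{2\pi}\int\hat\chi(t/b_n-s')\,\psi_n(\theta_nt/b_n,s/\sqrt n)^n\,dt\\&\to\frac{\hat\chi(-s')}{\sigma\sqrt{2\pi}}\,e^{-vs^2/2}.\end{aligned}$$

Lévy's continuity theorem gives weak convergence of the measures weighted by $\chi(U)$. Dividing by $\chi$ on $[-B,B]$ proves (ii). Inversion and (3) also give $\tilde E\chi(U'-u)\le C/b_n$ uniformly in $u$, which proves (i).

Split $\{1,\dots,n\}$ into two halves. If an event $H$ depends on only one half, conditioning on that half and applying (i) to the other gives

$$\tilde P(H,\ U\in[u,u+1])\le C\tilde P(H)/b_n.\tag{4}$$

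**Step 2: the nonlinear term.** In case (S) we have $\zeta=U$, and we put $Q=0$. In case (R) we have, on $G$,

$$\zeta=\frac{nm}{\sqrt{S_{11}S_{22}}}\,(U+Q),\qquad Q=\frac{\theta_nr_n}2\,\frac{D^2}{(\sqrt{S_{11}}+\sqrt{S_{22}})^2}.\tag{5}$$

On $G$ we also have $Q\le\theta_nr_nD^2/(4n)$ and $|D|\le2n$. Let $q\geq0$ and $y=\sqrt{nq/(\theta_nr_n)}$. If $Q>q$ on $G$, then $y\le n$ and one of the two half-sums of $D$ exceeds $y$ in absolute value.

By (H4) and Chernoff's bound with $t=z_ny/n$, each half-sum does so with probability at most

$$2e^{-z_ny^2/(2n)}\le2e^{-2q}.$$

Hence (4) gives

$$\tilde P(G,\ Q>q,\ U\in[u,u+1])\le Ce^{-2q}/b_n.$$

On $G\cap\{\zeta>a\}$ we have $Q\geq-U-4|a|$. Combining this with (i), we obtain in both cases

$$b_n\tilde E\big[e^{-U};G,\ \zeta>a,\ U\in[j,j+1]\big]\le C_ae^{-|j|},\qquad j\in\mathbb Z.\tag{6}$$

**Step 3: the intensity.** In case (R), apply Chebyshev's inequality to the half-sums of $S_{11}$ and $S_{22}$, and then use (4). For all $\eta,B>0$ this gives

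$$b_n\tilde P(|S_{ii}/n-m|>\eta,\ |U|\le B)\to0,\qquad i=1,2.$$

So under the rescaled measures in (ii), the event $G^c$ is negligible. By (5), the pair $(U,\zeta)$ converges under these measures to $(u,u+Q_\infty)$, where $Q_\infty=\theta r\omega^2/(8m)$ and $\omega\sim\mathcal N(0,v)$. In case (S) the same holds with $Q_\infty=0$.

By (H1), $NZ_n^n/(\sigma\sqrt{2\pi}\,b_n)\to\rho/\sigma$. Use (2), let $n\to\infty$, and then let $B\to\infty$, which (6) permits. Together with (H5), this yields

$$NP(\zeta>a)\to\frac\rho\sigma\,E\int_{a-Q_\infty}^\infty e^{-u}\,du=\frac\rho\sigma\,e^{-a}Ee^{Q_\infty}=\lambda e^{-a}.\tag{7}$$

**Step 4: void probabilities.** Let $I$ be a finite union of intervals $(a,b]$ with $-\infty<a<b\le\infty$. Put

$$A_{ij}=\{\zeta_{ij}\in I\}\cap G_{ij}\cap\{U_{ij}\ge-d\}.$$

By (H5) and (6), $P(\{\zeta\in I\}\setminus A_{12})=o(p^{-2})$. Conditional Markov's inequality gives

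$$f(\mathbf x_1)=P(A_{12}\mid\mathbf x_1)\le e^dZ_n^n\prod_th_n(X_{1t})=p^{-2+o(1)}\prod_th_n(X_{1t}).$$

By (H3),

$$p^{2+\varepsilon}Ef^{1+\varepsilon}\le p^{-\varepsilon(1-\gamma)+o(1)}\to0.$$

Lemma 4 and (7) show that $P(\text{no }\zeta_{ij}\text{ lies in }I)\to\exp(-\lambda\int_Ie^{-x}dx)$. By Kallenberg's criterion [12, Proposition 3.22], convergence of means and void probabilities on such sets implies convergence to the simple process $\Pi_\lambda$.

For two opposite signs, work on two copies of the line and use the events $A_{ij}^+\cup A_{ij}^-$. The two events are disjoint for large $n$, since $n\theta_nr_n\to\infty$ forces $\pm T_{ij}>0$ on $A^\pm_{ij}$. Also $f\le f^++f^-$. The same argument now gives a Poisson limit on the two copies, which is the asserted independence. $\square$

## 4. Proof of Theorem 1

Here $z_n\to0$, and we shall take $\theta_n\sim r_n\sim\pm z_n$. In expectations over $(X,Y)$, we write $E_n$ for the event $\{(X,Y)\in E_n\}$.

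### 4.1 A common reduction

Suppose that (H1) holds and that, for some $\delta>0$,

$$P(E_n^c)=o(1/n),\qquad E\big[(1+|k_n|)^{2+\delta}e^{2|\theta_nk_n|};E_n\big]=O(1).\tag{8}$$

The variables $1_{E_n}(e^{\theta_nk_n}-1)/\theta_n$ converge to $XY$ in probability. Their squares are bounded by $k_n^2e^{2|\theta_nk_n|}1_{E_n}$, which is uniformly integrable by (8). Moreover $Z_n=1+O(z_n^2)$ and $P(E_n^c)=o(z_n^2)$. Hence

$$(w_n-1)/\theta_n\to XY\quad\text{in }L^2.$$

Since $E[XY\mid X]=0$, it follows that $\|h_n-1\|_2=o(z_n)$. As $Eh_n=1$,

$$(Eh_n^2)^n=(1+o(z_n^2))^n=p^{o(1)}.$$

So (H3) holds with $\varepsilon=1$, and (H2) holds with $\nu=\mu^{\otimes2}$. In particular $\sigma=m=\rho=\lambda=1$. Replacing the scale $n\theta_n$ by $\pm nz_n$ does not affect the limit. It therefore remains to check (H1), (8), (H4) and (H5).

### 4.2 Assumption (a)

Consider case (S) first. Take $\theta_n=r_n=\pm z_n$ and $E_n=\{|xy|\le\epsilon_n\sqrt{n\log n}\}$. Let $\epsilon_n\to0$ so slowly that $\epsilon_n\sqrt{\log n}\ge1$ and

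$$np^2P(E_n^c)\le C\epsilon_n^{-s}E\big[|XY|^s;|XY|>\sqrt n\big]\to0.$$

This gives (H5) and the first part of (8).

Fix $\delta\in(0,1]$ with $2+2\delta\le s$. On $E_n$ we have $z_n|xy|=o(\log n)$, and $1/z_n\ge n^{1/3}$. Considering $|xy|\le1/z_n$ and $|xy|>1/z_n$ separately gives $e^{2z_n|xy|}\le e^2+|xy|^\delta$ on $E_n$. This proves (8).

For $j=0,1,2$ we have $E[|XY|^j;E_n^c]=O(n^{(j-s)/2})$. Taylor expansion, with remainders $O(z_n^{2+\delta})$ and $O(z_n^{1+\delta})$ respectively, gives

$$E[e^{\theta_nXY};E_n]=1+z_n^2/2+o(1/n),\qquad E[XYe^{\theta_nXY};E_n]=\theta_n+o(n^{-1/2}).$$

Thus $Z_n=e^{-z_n^2/2}+o(1/n)$ and $\nu_n(k_n)=o(n^{-1/2})$. This is (H1), and case (S) follows.

For case (R) we argue as in [6]. The Marcinkiewicz–Zygmund inequality gives $E|S_{11}-n|^{s/2}\le Cn^{\max(1,s/4)}$. Therefore

$$P\Big(\max_i|S_{ii}/n-1|>(\log n)^{-2}\Big)\le n^{-\min(s-2,2)/4+o(1)}\to0.\tag{9}$$

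Case (S) gives $\max_{i<j}|S_{ij}|/n=O_P(z_n)$. Hence $nz_n\max_{i<j}|R_{ij}-S_{ij}/n|=o_P(1)$, and case (R) follows.

### 4.3 Assumptions (b)–(d)

We take $E_n=\{|x|\le M_n,\ |y|\le M_n\}$, with $M_n$ chosen so that

$$E\big[(1+|X|)^je^{2z_nX^2};|X|\le M_n\big]=O(1)\quad\text{for every }j.\tag{10}$$

*In (d)*, take $M_n=\infty$.

*In (c)*, first decrease $\tau$ slightly. We may then assume that $Ee^{\tau'|X|^\alpha}<\infty$ for some $\tau'>\tau$, while the condition on $L$ still holds. Take $M_n=\epsilon_0\ell_n^{1/\alpha}$. Then $z_nM_n^{2-\alpha}\le C\epsilon_0^{2-\alpha}$, so (10) holds for small $\epsilon_0$.

*In (b)*, we have $P(|X|>x)^2\le P(|XY|>x^2)\le Ce^{-g(x^2)}$. Hence $Ee^{g(X^2)/3}<\infty$. Take $M_n^2=g_n\sqrt n$. Since $g(x)/x$ is eventually decreasing, there is $x_0$ such that

$$z_nx^2\le(d/g_n)\,g(x^2)=o(1)\,g(x^2)\quad\text{for }x_0\le|x|\le M_n.$$

This proves (10). Also $g(x)=O(x^\kappa)$, so $g_n^2=O(n^{\kappa/(2-\kappa)})$.

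**Verification of (8) and (H4).** In (b) and (c), $X$ has all moments, and both $M_n$ and $1/z_n$ exceed a positive power of $n$. In particular, a degree $K$ as in the theorem exists. In all three cases,

$$E[(1+|k_n|)^j;E_n^c]=o(1/n)\quad\text{for every }j.\tag{11}$$

Since $|\theta_nk_n|\le z_n(1+x^2+y^2)$, the bounds (10) and (11) imply (8).

By (10), all moments of $\nu_n$ are bounded. By (10) and symmetry,

$$\nu_n\big(e^{t(x^2-y^2)}\big)\le1+Ct^2\quad\text{for }|t|\le z_n.\tag{12}$$

As $z_n\to0$, this gives (H4).

**Verification of (H1).** Take $\theta_n=\vartheta(\pm z_n)$ and $r_n=\phi(\pm z_n)$. In (d), (H1) holds exactly by (1).

In (b) and (c), truncate both series at degree $K$. Increasing $K$ shifts the normalized points by $O(nz_n^{K+2})=o(1)$, so we may assume $nz_n^{K+1}\to0$. Taylor's formula, (10), (11) and the formal identities (1) give

$$Z_n=\sum_{j\le K}\frac{\theta_n^jEk_n^j}{j!}+o(1/n)=e^{-z_n^2/2}+o(1/n),$$

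$$Z_n\nu_n(k_n)=\sum_{j\le K}\frac{\theta_n^jEk_n^{j+1}}{j!}+o(1/n)=o(1/n).$$

This is (H1).

**Verification of (H5).** The summands of $S_{11}$ are nonnegative. So for each $\eta>0$, Chernoff's bound gives

$$P(S_{11}<(1-\eta)n)\le e^{-c(\eta)n}=o(p^{-2}).\tag{13}$$

By (10), and because $L=o(nz_n)$,

$$P\Big(S_{11}>2n,\ \max_t|X_{1t}|\le M_n\Big)\le e^{-2nz_n}(1+z_n+Cz_n^2)^n=o(p^{-2}).\tag{14}$$

Let $J=\{t:(X_{1t},X_{2t})\notin E_n\}$. It remains to show that

$$P(\zeta_{12}>a,\ J\ne\emptyset)=o(p^{-2}).\tag{15}$$

In (d), $J$ is empty. In (b), $p^2P(J\ne\emptyset)\le Cnp^2e^{-g_n^2/2}\to0$, because $L=o(g_n^2)$ and $g_n^2\ge g(\sqrt n)\gg\log n$. Only (c) is left.

### 4.4 The critical constant in (c)

Passing to subsequences, assume $L/\ell_n\to c<c_\alpha\tau^{4/(4-\alpha)}$. If $c=0$, then $p^2P(J\neq\emptyset)\le Cnp^2e^{-\tau M_n^\alpha}\to0$. So let $c>0$, and put

$$\Gamma=\tfrac12\tau^{-2/\alpha}c^{(4-\alpha)/(2\alpha)},\qquad\Gamma_*=\min_{0\le y<1}\frac{1-y}{(1-y^2)^{2/\alpha}}.\tag{16}$$

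The minimum is attained at $y=\alpha/(4-\alpha)$, and substitution gives $(2\Gamma_*)^{2\alpha/(4-\alpha)}=c_\alpha$. Our assumption is therefore $\Gamma<\Gamma_*$, which is equivalent to

$$\Gamma u^{2/\alpha}+\sqrt{1-u}<1\quad\text{for all }u\in(0,1].\tag{17}$$

Define

$$S'=\sum_{t\notin J}X_{1t}X_{2t},\qquad V=\tau\sum_{t\in J}\big(|X_{1t}|^\alpha+|X_{2t}|^\alpha\big).$$

For $|b|\le z_n$, the bounds (10), (11) and the existence of $\tau'$ give

$$Ee^{bS'+V}=\Big(E[e^{bXY};E_n]+E\big[e^{\tau(|X|^\alpha+|Y|^\alpha)};E_n^c\big]\Big)^n\le e^{nb^2/2+o(d^2)}.$$

Taking $b=\pm yz_n$, we obtain for fixed $u\ge0$ and $y\in[0,1]$

$$P\big(V\ge ud^2/2,\ |S'|\ge yd\sqrt n\big)\le p^{-2(u+y^2)+o(1)}.\tag{18}$$

The arithmetic–geometric mean inequality and $2/\alpha>1$ give $|S_{12}-S'|\le(V/(2\tau))^{2/\alpha}$. Hence

$$V\le ud^2/2\quad\Longrightarrow\quad|S_{12}-S'|\le(\Gamma u^{2/\alpha}+o(1))\,d\sqrt n.\tag{19}$$

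If $J\ne\emptyset$, then $V\ge\tau M_n^\alpha\ge u_0d^2/2$ for a fixed $u_0\in(0,1)$. By (17) and compactness, there is $\eta>0$ such that

$$\Gamma(u+\eta)^{2/\alpha}+\sqrt{1+\eta-u}\le1-2\eta\quad\text{for }u\in[u_0,1+\eta].\tag{20}$$

The event $\zeta_{12}>a$ implies $|T_{12}|\ge(1-o(1))z_n$. By (13), outside an event of probability $o(p^{-2})$, it implies $|S_{12}|\ge(1-\eta)d\sqrt n$.

By (18) with $y=0$, the event $2V/d^2\ge1+\eta$ has probability $o(p^{-2})$. Cover $[u_0,1+\eta]$ by finitely many intervals $[u,u+\eta]$ with $u\in[u_0,1+\eta]$. Suppose that $2V/d^2\in[u,u+\eta]$ and $|S_{12}|\ge(1-\eta)d\sqrt n$. Then (19) and (20) force

$$|S'|\ge\sqrt{1+\eta-u}\;d\sqrt n.$$

By (18), each of these finitely many events has probability at most $p^{-2(1+\eta)+o(1)}$. This proves (15) and completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

Take $E_n=\mathbb R^2$. Now $z_n\to2\sqrt\beta$.

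In case (S), the function $\theta\Lambda'(\theta)-\Lambda(\theta)$ has derivative $\theta\Lambda''(\theta)$. So $\theta_n$ exists, is unique, and converges to an interior point of $\{\Lambda<\infty\}$. Hypothesis (H5) is trivial.

In case (R), for small $|z|$ we have $|\vartheta(z)k_{\phi(z)}|\le|z|(x^2+y^2)$. Since $X$ is sub-Gaussian, the moment bounds and (12) therefore hold with constants independent of $\beta$, for all small $\beta$. As $\beta\to0$ we have $m\to1$ and $\theta r\sim4\beta$. Thus (H4) holds if $\beta_0$ is small enough.

Chernoff's bound gives $P(S_{11}\notin[n/2,2n])\le2e^{-cn}$ for some $c>0$. So (H5) holds if also $2\beta_0<c$. We further choose $\beta_0$ so that $\phi'>0$ on $[-2\sqrt{\beta_0},2\sqrt{\beta_0}]$.

In both cases (H1) holds exactly. By dominated convergence, $w_n\to w=d\nu/d\mu^{\otimes2}$ in $L^{1+\varepsilon}$ for all small $\varepsilon>0$. Since $\nu$ is equivalent to $\mu^{\otimes2}$, (H2) follows.

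It remains to prove (H3). Let $h(x)=Ew(x,Y)$. By (1),

$$E[w\log w]=\theta\,\nu(k_r)-\log F(\theta,r)=2\beta.$$

Both marginals of $\nu$ have density $h$ with respect to $\mu$. Consequently

$$2\beta=2E[h\log h]+E\Big[w(X,Y)\log\frac{w(X,Y)}{h(X)h(Y)}\Big].$$

The last term is a relative entropy, so it is nonnegative, and it vanishes only if $w(x,y)=h(x)h(y)$ almost everywhere. In that case, taking the mixed second difference of $\log w$ would give $\theta(x-x')(y-y')=0$ for $\mu^{\otimes4}$-almost all $(x,x',y,y')$. This is impossible, because $\theta\neq0$ and $\mu$ is nondegenerate. Hence

$$E[h\log h]<\beta.$$

As $\varepsilon\downarrow0$, we have $\varepsilon^{-1}\log Eh^{1+\varepsilon}\to E[h\log h]$. So there are a small $\varepsilon>0$ and $\gamma<1$ with $\log Eh^{1+\varepsilon}<\gamma\varepsilon\beta$. Conditional expectation contracts $L^{1+\varepsilon}$, so $Eh_n^{1+\varepsilon}\to Eh^{1+\varepsilon}$. Since $L/n\to\beta$, this gives (H3). Proposition 5 completes the proof. $\square$

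**Proof of the Corollary.** Choose $a,b$ in the support of $\mu$ with $a^2\ne b^2$. If $k_r(X,Y)$ is lattice, then

$$\frac{k_r(a,a)-k_r(b,b)}{k_r(a,a)+k_r(b,b)-2k_r(a,b)}=(1-r)\,\frac{a+b}{a-b}$$

is rational. This happens for only countably many $r$. So Theorem 2 applies with both signs, and gives the claim, for all but countably many $\beta<\beta_0$. The remaining values follow because the maximum is monotone in $p$ and $\phi$ is continuous. $\square$

**Remark (the second-moment condition can fail).** For Gaussian $X$ in case (S), $\Lambda(\theta)=-\frac12\log(1-\theta^2)$. For the upper tail this gives $2\beta\sim r$ as $\beta\to\infty$. Conditioning on the first row, with $\bar\Phi$ the standard normal tail,

$$P(S_{12}>nr_n,\ S_{13}>nr_n)\ge P(S_{11}\ge\sqrt2\,r_nn)\,\bar\Phi\Big(\sqrt{nr_n/\sqrt2}\Big)^2\ge e^{-\sqrt2\,rn-o(n)}$$

for large $\beta$. Since $3/2>\sqrt2$, this probability multiplied by $p^3$ diverges when $\beta$ is large. The Poisson limit holds nevertheless.

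## 6. Proof of Theorem 3

**Part 1.** Choose a sparse sequence $n_l$ with $\sum_l\omega_{n_l}^{-1/2}\le1/2$, such that the positive numbers $x_l$ defined by $x_l^2=3\sqrt{n_l\log p_{n_l}}$ increase and exceed $2$. Let $X$ be symmetric with

$$P(|X|=x_l)=\pi_l:=x_l^{-s}\omega_{n_l}^{-1/2}.$$

Put the remaining mass on two points $\pm a$, chosen to make the variance $1$. Then $E|X|^s<\infty$.

Along $n=n_l$ we have $(p\pi_l)^2\asymp\omega_n/n$. So with probability tending to one, some column has two entries of modulus $x_l$. Select their rows $i,j$ using only the absolute values of the matrix.

Given the absolute values, the signs are independent and symmetric. Hence $S_{ij}\ge x_l^2$ with conditional probability at least $1/4$. Since $x_l^2/n\sim\frac32z_n$, this settles (S). Estimate (9) remains valid and settles (R).

**Part 2.** Put $c_*=c_\alpha\tau_*^{4/(4-\alpha)}$ and $c_1=(\alpha/(4-\alpha))^2c_*<c_*$. The function

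$$u\mapsto\big((u-c_1)/\tau_*\big)^{2/\alpha}+2\sqrt{c_1}-2\sqrt u$$

is strictly convex on $[c_1,\infty)$. It vanishes at $c_1$ and, by the computation following (16), at $c_*$. So it is positive at $c>c_*$. Choose $\tau>\tau_*$ and $0<c_2<c-c_1$ with

$$(c_2/\tau)^{2/\alpha}+2\sqrt{c_1}>2\sqrt c.\tag{21}$$

After replacing $X$ by $-X$ if necessary, there are arbitrarily large integers $x$ with $P(X\in[x,x+1))\ge e^{-\tau x^\alpha}$. Otherwise we would have $\tau_*\ge\tau$. For these $x$, choose $n$ with $\tau x^\alpha\sim c_2\ell_n$.

The number of rows with $X_{i1}\in[x,x+1)$ is binomial with mean at least $e^{(c-c_2-o(1))\ell_n}$. With probability tending to one it exceeds $p'=\lceil e^{c_1\ell_n}\rceil$.

Take the first $p'$ such rows and delete their first column. The remaining entries are iid with law $\mu$, and Theorem 1(c) applies to them because $c_1<c_*$. So two of the shortened rows have inner product $(2\sqrt{c_1}+o_P(1))\sqrt{n\ell_n}$. The first column adds at least $x^2\sim(c_2/\tau)^{2/\alpha}\sqrt{n\ell_n}$. Since $nz_n\sim2\sqrt{cn\ell_n}$, inequality (21) settles (S).

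For (R) it suffices to show $\max_iS_{ii}\le(1+o_P(1))n$. If $C$ is large, then with probability tending to one all entries have modulus at most $M=C\ell_n^{1/\alpha}$. Take $b=\epsilon z_n$ with $\epsilon$ so small that $bM^{2-\alpha}\le\tau_*/2$. Then $E[e^{bX^2};|X|\le M]\le1+b+O(b^2)$. Hence, for each $\eta>0$,

$$P\Big(S_{11}>(1+\eta)n,\ \max_t|X_{1t}|\le M\Big)\le e^{-\eta bn/2}=o(1/p).$$

A union bound finishes the proof.

**Part 3.** This follows the idea of [11, Theorem 2.1(ii)]. After a possible change of sign, there is a sequence of integers $x\to\infty$ with $P(X\in[x,x+1))\ge e^{-o(x^2)}$. Along it choose $p$ with $L=o(x^2)$ and $pP(X\in[x,x+1))\to\infty$. Choose $n\sim x^4/(9L)$. Then $L=o(n)$ and $x^2=o(n)$. For all other $n$, set $p=n$.

With probability tending to one, two rows have their first entries in $[x,x+1)$. Apply the central limit theorem and the law of large numbers to the other entries of the first two such rows. This gives $T_{ij}/z_n\to3/2$ in probability for that pair.

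**Bounded entries.** Let $B=\|X\|_\infty$ and $\pi_\pm=P(X=\pm B)$. The essential supremum of $XY$ is $B^2$. The value of Cramér's rate function at that endpoint gives

$$2\beta_+=-\log P(XY=B^2)=-\log(\pi_+^2+\pi_-^2).$$

Let $W$ count the pairs of identical rows lying in $\{-B,B\}^n$. Each such pair attains the largest possible value $S_{ij}=nB^2$. If $\beta>\beta_+$, then $EW=N(\pi_+^2+\pi_-^2)^n\to\infty$. Also

$$\operatorname{Var}W\le EW+p^3(\pi_+^3+\pi_-^3)^n\le EW+C(EW)^{3/2}.$$

By Chebyshev's inequality, $W\to\infty$ in probability. $\square$
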